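\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newcommand{\qed}{\hfill $\Box$}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\title{A disproof by hand of Ramanujan's claims on the
non-divisibility of the tau function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
{\def\thefootnote{}
\footnote{{\it Mathematics Subject Classification}. 11N37, 11F33, 11M06}}

\begin{abstract}
\noindent Moree showed that Ramanujan's integral formulae for the number
of $n\le x$ with $q\nmid\tau(n)$, $q=3,5,7,23,691$, fail already in the
second order term. We give a short proof that needs neither the asymptotic
expansion of the counting function nor a machine computation.
\end{abstract}

\section{Introduction}
In his manuscript on the partition and tau functions \cite{bono}, Ramanujan
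considers the primes $q=3,5,7,23,691$, with which he associates the exponents
$\delta=\frac12,\frac14,\frac12,\frac12,\frac1{690}$, respectively.
Put $t_n=1$ if $q\nmid\tau(n)$ and $t_n=0$ otherwise. He asserts that
\begin{equation}\label{claim}
\sum_{k\le n}t_k=C\int_1^n\frac{dx}{(\log x)^{\delta}}
+O\Big(\frac{n}{(\log n)^r}\Big)
\end{equation}
for some constant $C$ and every $r>0$. For $q=3$ he also asserts this with
$l_k$ in place of $t_k$. Here $l_k$ is the indicator of $3\nmid\lambda(k)$,
and $\lambda(k)$ counts the partitions of $k$ with no part divisible by $9$.

His earlier claim of this kind, on sums of two squares, was refuted by
Shanks \cite{shanks}. Moree \cite{moree} proved that the six assertions
above are false for every $r>1+\delta$. His proof starts from a second order
asymptotic formula for the counting function (cf.\ Serre \cite{serre}), and
so reduces the problem to the non-vanishing of
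\begin{equation}\label{EK}
\gamma_T=\lim_{s\to1+}\Big(\frac{T'}{T}(s)+\frac{1-\delta}{s-1}\Big),
\qquad T(s)=\sum_{n=1}^\infty\frac{t_n}{n^s}.
\end{equation}
(This is his $-B_t$, now called an Euler--Kronecker constant.) He then factors
each of the five series $T(s)$ into $L$-series and Euler products, and
evaluates $\gamma_T$ by computer. For $q=691$ this involves $L'/L(1,\chi)$ for
$689$ characters. Ciolan, Languasco and Moree \cite{CLM}, building on
\cite{FLM}, extended this work to divisor sums and other cusp forms. They
have general estimates for large $q$, but rely on computation for the
primes considered here. See \cite{BM} for a survey.

Our aim is to prove Moree's result (Theorem \ref{main} below) more simply.
An Abelian argument replaces the asymptotic formula, and one identity
for $\gamma_T$ replaces the five factorizations. We then show by hand that
$\gamma_T>0$; its decimals are not needed, and we do not recover them.
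For $q=691$ the point is that $\gamma_T$ is Euler's constant $\gamma$ plus
an error carrying the factor $1/690$, so that a crude estimate suffices.

The tools are classical. Bounding $L'/L(1,\chi)$ from below by discarding
the zeros is a standard step, cf.\ Ihara \cite{ihara}. In Lemma \ref{zeros}
we use de la Vall\'ee Poussin's positivity argument together with the
differencing device of Stechkin \cite{stechkin}. This device was applied to
Dirichlet $L$-functions by McCurley \cite{mccurley}, and to counting zeros
by Kadiri and Ng \cite{KN}. No estimate from these papers is assumed.

\section{Some general results}
We take the following facts as known. The function $\tau$ is multiplicative, and
\begin{equation}\label{hecke}
\tau(p^{k+1})=\tau(p)\tau(p^k)-p^{11}\tau(p^{k-1})\qquad(k\ge0,\ \tau(p^{-1}):=0).
\end{equation}
Modulo $3$, $5$, $7$ and $691$, $\tau(n)$ is congruent to $n\sigma_1(n)$,
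$n\sigma_1(n)$, $n\sigma_3(n)$ and $\sigma_{11}(n)$, respectively \cite{bono}.
We have $23\mid\tau(p)$ if and only if $(p/23)=-1$ \cite{wilton}.

We regard the trivial character as the constant function $1$, so that
$L(s,1)=\zeta(s)$. Let $\psi=\Gamma'/\Gamma$ and $\kappa=(1-\chi(-1))/2$.
For a character $\chi$ modulo $q$ and real $s>1$, Hadamard's product gives
\cite[\S\S12, 14]{davenport}
\begin{equation}\label{had}
-\Re\frac{L'}{L}(s,\chi)=G_\chi(s)-\sum_\rho\Re\frac1{s-\rho},
\end{equation}
where
$$G_1(s)=\frac1s+\frac1{s-1}-\frac{\log\pi}2+\frac12\psi\Big(\frac s2\Big),\qquad
G_\chi(s)=\frac12\log\frac q\pi+\frac12\psi\Big(\frac{s+\kappa}2\Big)
\quad(\chi\ne1).$$
The sum is over the non-trivial zeros, counted with multiplicity. These lie in
$0\le\Re\rho\le1$ and are permuted by $\rho\mapsto1-\bar\rho$. If $\chi\ne1$,
then $L(1,\chi)\ne0$, and \eqref{had} holds at $s=1$ as well.

Put $S(x)=\sum_{n\le x}t_n$.

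\begin{Lem}\label{abel}
Suppose that the limit \eqref{EK} exists and that, for some $a\ge1$ and $C$,
$$S(ax)=C\int_1^x\frac{dy}{(\log y)^\delta}+R(x),\qquad
R(x)=o\Big(\frac{x}{(\log x)^{1+\delta}}\Big).$$
Then $\gamma_T=-\log a$.
\end{Lem}
{\it Proof}. Write $u=s-1$, and let $R(x)=S(ax)$ for $x<1$. By partial summation,
$$U(s):=a^sT(s)=C\,\Gamma(1-\delta)u^{\delta-1}+E(s),\qquad
E(s)=s\int_{1/a}^\infty\frac{R(x)}{x^{s+1}}\,dx.$$
The last integral converges absolutely at $s=1$. As $u\to0+$, we have
$$E'(s)=O(1)+\int_1^\infty o(y^{-\delta})e^{-uy}\,dy=o(u^{\delta-1}),$$
and hence $E(s)=E(1)+o(u^\delta)$. It follows that
$$uU'+(1-\delta)U=uE'+(1-\delta)E=(1-\delta)E(1)+o(u^\delta).$$
On the other hand, the logarithmic derivative of $u^{1-\delta}U$ tends to
$\gamma_T+\log a$. Thus $u^{1-\delta}U$ has a limit $c>0$, and
$$uU'+(1-\delta)U=\big(c(\gamma_T+\log a)+o(1)\big)u^\delta.$$
Comparing the two expressions gives first $E(1)=0$, and then
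$\gamma_T+\log a=0$. \qed

\medskip
Let $X$ be the group of all characters modulo $q$ if $q=5$ or $691$, and the
group generated by the Legendre symbol if $q=3,7$ or $23$. Then $|X|=1/\delta$.
Let $A$ be the residue class $-1$ in the former case, and the set of quadratic
non-residues in the latter. By the congruences above, $q\mid\tau(p)$ if and
only if $p\in A$, for every prime $p\ne q$. By orthogonality,
\begin{equation}\label{P}
P(s):=-\delta\sum_{\chi\in X}\chi(-1)\frac{L'}{L}(s,\chi)
=\sum_{n\in A}\frac{\Lambda(n)}{n^s}+\delta\sum_{k\ge1}\frac{\log q}{q^{ks}}.
\end{equation}
The function $F(s)=P(s)-\delta/(s-1)$ is real and analytic on $[1,\infty)$, and
\begin{equation}\label{F1}
F(1)=-\delta\Big(\gamma+\sum_{\chi\in X,\ \chi\ne1}\chi(-1)\frac{L'}{L}(1,\chi)\Big).
\end{equation}
Let $P_p(s)$ be the contribution of the powers of $p$ to \eqref{P}, and let
$g_p(s)$ be the logarithmic derivative of the Euler factor of $T(s)/\zeta(s)$
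at $p$. We abbreviate $P_p(1)$ and $g_p(1)$ to $P_p$ and $g_p$.

\begin{Lem}\label{formula}
The limit \eqref{EK} exists, and
$$\gamma_T=\gamma+F(1)+\sum_p(g_p-P_p).$$
Here $g_p\ge0$ for every $p$, and $g_p-P_p=-\log p/(p^2-1)$ for $p\in A$.
\end{Lem}
{\it Proof}. Let $p\ne q$. The recursion \eqref{hecke} is reversible modulo $q$,
so there is a least $m\ge2$ with $q\mid\tau(p^{m-1})$. Moreover
$q\nmid\tau(p^m)$ and $\tau(p^{k+m})\equiv\tau(p^m)\tau(p^k)\pmod q$.
Thus $q\mid\tau(p^k)$ if and only if $m\mid k+1$. The Euler factor of
$T/\zeta$ is therefore $(1-p^{-(m-1)s})/(1-p^{-ms})$, and
\begin{equation}\label{g}
g_p(s)=\Big(\frac{m-1}{p^{(m-1)s}-1}-\frac{m}{p^{ms}-1}\Big)\log p.
\end{equation}
This is positive, since $m/(y^m-1)$ decreases with $m$ when $y>1$.
As $\tau(q^k)\equiv\tau(q)^k\pmod q$, we have $g_q(s)=\log q/(q^s-1)$
if $q\mid\tau(q)$, and $g_q(s)=0$ otherwise.

If $p\in A$, then $m=2$, and $p^k\in A$ exactly when $k$ is odd. This gives
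$g_p(s)-P_p(s)=-\log p/(p^{2s}-1)$. For the other $p\ne q$ we have $m\ge3$,
and both $g_p(s)$ and $P_p(s)$ are $O(p^{-2s}\log p)$. So the series in
$$\frac{T'}{T}(s)+\frac{1-\delta}{s-1}
=\Big(\frac{\zeta'}{\zeta}(s)+\frac1{s-1}\Big)+F(s)+\sum_p\big(g_p(s)-P_p(s)\big)$$
converges uniformly for $s\ge1$, and we may let $s\to1+$. \qed

\medskip\noindent
Remark. Ramanujan's literal assertion, that \eqref{claim} holds for {\it all}
$r$, can now be refuted without any numerical estimate. The last series is
analytic for $\Re s>1/2$, so $H=u^{1-\delta}U$ is analytic at $s=1$. It is not
constant, as it tends to infinity with $s$. Hence
$E=u^{\delta-1}(H-C\,\Gamma(1-\delta))$ is a non-integral power of $u$ times an
analytic function that is non-zero at $u=0$, and some derivative of $E$ is
unbounded as $u\to0+$. This is impossible if $R(x)=O(x/(\log x)^r)$ for all $r$.
The next two sections serve to reach every $r>1+\delta$.

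\section{Divisibility of tau by 3, 5, 7 and 23}\label{small}
Put $d_p=g_p-P_p+\log p/(p^2-1)$. Since
$$\sum_p\frac{\log p}{p^2-1}=-\frac{\zeta'(2)}{\zeta(2)}=0.5699\ldots<\gamma,$$
Lemma \ref{formula} gives
\begin{equation}\label{lower}
\gamma_T>F(1)+\sum_pd_p.
\end{equation}
We have $d_p\ge0$ for all $p\ne q$. Indeed, $d_p=0$ if $p\in A$. If $p\notin A$,
then no odd power of $p$ lies in $A$, so $P_p\le\log p/(p^2-1)$. We may thus
omit from \eqref{lower} any terms with $p\ne q$.

For $q=3,5,7$ we have $q\mid\tau(q)$, and $d_q$ equals $\frac38\log3$,
$\frac{11}{48}\log5$ and $\frac5{48}\log7$, respectively. For $q=7$ we also
use $d_2\ge\frac13\log2$, which holds because $P_2=0$.
For $q=23$ we have $d_{23}=-\frac1{48}\log23$. The values $\tau(2)=-24$,
$\tau(3)=252$ and $\tau(13)=-577738$ are all $\equiv-1\pmod{23}$. So $2$, $3$
and $13$ are quadratic residues, for which $P_p=0$ and, by \eqref{hecke}, $m=3$.
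Hence \eqref{g} gives
$$d_p=\Big(\frac3{p^2-1}-\frac3{p^3-1}\Big)\log p\qquad(p=2,3,13).$$

It remains to bound $F(1)$. For odd $\chi$, discarding the zeros in \eqref{had} yields
$$2\Re\frac{L'}{L}(1,\chi)\ge\gamma-\log\frac q\pi.$$
For $q=3,7,23$ the Legendre symbol is odd, so by \eqref{F1} we have
$F(1)\ge-\frac14(\gamma+\log(q/\pi))$.
For $q=5$ there are two odd characters and the even character
$\chi_5=(\cdot/5)$, with values $1,-1,-1,1,0$. Group the series for
$L(1,\chi_5)$ and $-L'(1,\chi_5)$ in blocks of five terms. Both $1/x$ and
$(\log x)/x$ are convex for $x\ge5$, so every block after the first is positive.
Thus $L(1,\chi_5)\ge\frac5{12}$ and $L'(1,\chi_5)\le\frac13\log3$, whence
$F(1)\ge-\frac14(\log(5/\pi)+\frac45\log3)$.

Table 1 collects these bounds. By \eqref{lower}, $\gamma_T>0$ in all four cases.

\begin{center}
{\bf Table 1:} Lower bounds\\[4pt]
\begin{tabular}{|c|c|c|c|}\hline
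$q$&primes retained&$\sum d_p>$&$F(1)>$\\ \hline\hline
$3$&$3$&$0.41$&$-0.14$\\ \hline
$5$&$5$&$0.36$&$-0.34$\\ \hline
$7$&$2,7$&$0.43$&$-0.35$\\ \hline
$23$&$2,3,13,23$&$0.658$&$-0.643$\\ \hline
\end{tabular}
\end{center}

\section{Divisibility of tau by 691}\label{large}
Let $q=691$. We shall estimate $F(1)$ by Taylor's formula from a point just to
the right of $1$, where the coefficients of $P$ supply positivity. The remainder
is controlled by the following lemma.

\begin{Lem}\label{zeros}
We have $\sum|1-\rho|^{-5}<200\cdot25^5$, where $\rho$ runs over all zeros,
trivial or not, of the $690$ functions $L(s,\chi)$, except for the real zeros
belonging to the Legendre symbol.
\end{Lem}
{\it Proof}. For a non-trivial zero $\rho$ put
$$w=\rho(1-\rho),\qquad Y=\frac{68w+64w^2}{15},\qquad v(\rho)=\Re\frac1{1+Y}.$$
Since $\Re w\ge(\Im\rho)^2\ge(\Im w)^2$, we have $\Re Y\ge0$, and so $v(\rho)>0$.
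By the symmetry of the zeros,
$$\sum_\rho\Re\frac1{s-\rho}=\frac12\sum_\rho\Re\frac{2s-1}{s(s-1)+w}.$$
Take $\frac5{14}$ times \eqref{had} at $s=\frac54$, and subtract $\frac{15}{56}$
times \eqref{had} at $s=\frac32$. As $1+Y=(1+\frac{16}5w)(1+\frac43w)$, the result is
\begin{equation}\label{V}
V(\chi):=\frac12\sum_\rho v(\rho)=c_\chi-D(\chi),\qquad
D(\chi)=\sum_nh(n)\Re\chi(n),
\end{equation}
where $h(n)=\frac5{56}\Lambda(n)(4n^{-5/4}-3n^{-3/2})\ge0$ and
$c_\chi=\frac5{56}(4G_\chi(\frac54)-3G_\chi(\frac32))$.
By Gauss's formula, the values of $\psi$ at $\frac58,\frac34,\frac98,\frac54$
are $-1.4527$, $-1.0859$, $-0.3885$, $-0.2275$, to four decimals. Hence
$$c_1<0.835,\qquad c_\chi<0.127\quad(\chi\ne1\text{ even}),\qquad
c_\chi<0.202\quad(\chi\text{ odd}).$$

Note that $D(\chi)\le c_\chi$ and $|D(\chi)|\le D(1)$. In particular
$V(1)<0.835$, and $V(\chi)<0.202+0.835$ for the Legendre symbol. For every
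other $\chi$, the character $\chi^2$ is even and non-trivial, and the
Cauchy--Schwarz inequality gives
$$D(\chi)^2\le D(1)\,\frac{D(1)+D(\chi^2)}2<0.835\cdot0.481<0.634^2.$$
Thus $V(\chi)<0.836$ for all $\chi$ except the Legendre symbol, for which
$V(\chi)<2\cdot0.836$. Also $\sum_\chi D(\chi)\ge0$ by orthogonality, so
$$\sum_\chi V(\chi)<0.835+344\cdot0.127+345\cdot0.202<114.3.$$

Call a zero {\it near} if $|1-\rho|\le1/8$. In that case $1-\bar\rho$ is a zero
which is not near and has the same value of $v$. So the sum of $v(\rho)$ over the
near zeros of $L(s,\chi)$ is at most $V(\chi)$. For a near zero, with $y=1-\rho$,
we have
$$|Y|=\tfrac1{15}\,|68y-4y^2-128y^3+64y^4|\le4.8|y|<1,$$
and therefore
$$v(\rho)\ge\frac1{1+|Y|}\ge\frac1{1+4.8|y|}\ge\frac58.$$
It follows that there are fewer than $\frac85\cdot114.3<183$ near zeros in all.
If $|y|\le1/25$, then $v(\rho)>0.838$. This can happen only for the Legendre
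symbol, and then only for real $\rho$, since otherwise $\bar\rho$ would
contribute as well. The near zeros thus contribute less than $183\cdot25^5$
to our sum.

For the remaining non-trivial zeros we have $|2-\rho|\le9|1-\rho|$, so
$$|1-\rho|^{-5}\le8^3\cdot9^2\,|2-\rho|^{-2}\le8^3\cdot9^2\,\Re\frac1{2-\rho}.$$
Sum \eqref{had} at $s=2$ over all $\chi$. The left side is non-negative by
orthogonality, and $G_\chi(2)<3$. So these zeros contribute less than
$8^3\cdot9^2\cdot3\cdot690<9\cdot25^5$. The trivial zeros contribute at most
$690\,\zeta(5)<25^5$. \qed

\medskip
Let $\eta=1/75$. For some $\xi\in(1,1+\eta)$ we have
$$F(1)=\sum_{j=0}^3\frac{(-\eta)^j}{j!}F^{(j)}(1+\eta)+\frac{\eta^4}{4!}F^{(4)}(\xi).$$
The Dirichlet series \eqref{P} has non-negative coefficients, so
$(-1)^jP^{(j)}(1+\eta)\ge0$. Since $F(s)=P(s)-\delta/(s-1)$, each of the first
four terms is at least $-\delta/\eta$. The Hadamard products of the entire
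functions $(s-1)\zeta(s)$ and $L(s,\chi)$, $\chi\ne1$, which have order one, give
$$\frac{F^{(4)}(\xi)}{4!}=-\delta\sum_\chi\chi(-1)\sum_\rho\frac1{(\xi-\rho)^5},$$
where $\rho$ now runs over all zeros. The Legendre symbol is odd, so its real
zeros make a positive contribution. For the others we use $|\xi-\rho|\ge|1-\rho|$
and Lemma \ref{zeros}. We obtain
$$F(1)>-\frac1{690}\Big(4\cdot75+\frac{200\cdot25^5}{75^4}\Big)>-0.525.$$

Finally we bound the sum over primes in Lemma \ref{formula}. The primes $p\in A$
and $p=691$ together contribute at least
$$-\sum_{j\ge1}(690j)^{-3/2}-\frac{\log691}{690^2}>-0.001.$$
For any other $p$, the congruence $p^k\equiv-1\pmod{691}$ forces $p^k\ge690$,
and $k$ must be odd and at least $3$, because $-1$ is a non-residue. Thus
$P_p\le\frac43\log p/\max(690,p^3)$. The sum of these bounds is at most
$$\frac43\Big(\frac{\log(2\cdot3\cdot5\cdot7)}{690}
+\int_{10}^\infty\frac{\log x}{x^3}\,dx\Big)<0.03.$$
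As $g_p\ge0$, we conclude that $\gamma_T>0.577-0.525-0.031>0$.

\section{The falsity of Ramanujan's claims}
\begin{Thm}[Moree]\label{main}
Each of Ramanujan's assertions \eqref{claim}, for $t_k$ with $q=3,5,7,23,691$
and for $l_k$ with $q=3$, is false for every $r>1+\delta$ and every $C$. They
remain false if the error term is replaced by $o(n/(\log n)^{1+\delta})$.
\end{Thm}
{\it Proof}. Passing from integers $n$ to real $x$ changes the sum and the
integral in \eqref{claim} by $O(1)$. So the assertion for $t_k$ implies
$\gamma_T=0$, by Lemma \ref{abel} with $a=1$. For $l_k$ we note, with Ramanujan, that
$$\sum_{n\ge1}\tau(n)z^n=z\prod_{j\ge1}(1-z^j)^{24}
\equiv z\prod_{j\ge1}\frac{1-z^{27j}}{1-z^{3j}}
=\sum_{k\ge0}\lambda(k)z^{3k+1}\pmod3.$$
Hence $\sum_{k\le x}l_k=S(3x)+O(1)$, and the assertion for $l_k$ implies
$\gamma_T=-\log3$, by Lemma \ref{abel} with $a=3$. Both conclusions contradict
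the inequality $\gamma_T>0$ proved in Sections \ref{small} and \ref{large}. \qed

\end{document}
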